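\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\DD{{\mathbb D}}
\def\CP{\mathbb{CP}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Einstein Constants of Both Signs:\\ A Direct Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
LeBrun and Li \cite{ll} recently proved that, in each dimension $4m\geq 8$, infinitely many closed smooth manifolds carry Einstein metrics of both signs. Their argument rests on the existence theory of Li and Sun for toric Einstein $4$-manifolds. We give a short proof that uses only classical results. The $\lambda>0$ metrics come from three linear equations on a disc and the Schauder fixed point theorem. The $\lambda<0$ metrics come from abelian covers of the plane branched along lines. All of the resulting manifolds are spin.
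\end{abstract}

\section{Introduction}

A Riemannian metric $g$ is {\em Einstein} if $\operatorname{Ric}_g=\lambda g$ for a real number $\lambda$, its {\em Einstein constant}. Besse \cite[p.~19]{bes} raised the question of whether one closed manifold can carry Einstein metrics whose constants differ in sign. Catanese and LeBrun \cite{cat} found such a manifold in each dimension $4m\geq 8$, and R\u{a}sdeaconu and \c{S}uvaina \cite{rs} increased the number of examples to $\binom{m+3}{3}$. The step to infinitely many was taken in \cite{ll}:

\begin{thm}[LeBrun--Li]\label{target}
Let $m\geq 2$. Infinitely many diffeomorphism types of closed $4m$-manifolds carry Einstein metrics with $\lambda>0$ as well as Einstein metrics with $\lambda<0$.
\end{thm}

The method, which goes back to \cite{cat}, is to find $h$-cobordant Einstein $4$-manifolds with constants of opposite signs, and then take Cartesian powers. The main difficulty is to supply $\lambda>0$ Einstein metrics on infinitely many $4$-manifolds. LeBrun and Li quote these from Li and Sun \cite{ls}, a paper of more than 130 pages whose existence theorem depends on moduli spaces of conical Einstein metrics, bubbling analysis, gluing, and a virtual count. Three other constructions cover the connected sums $\ell(S^2\times S^2)$. Ozuch \cite{oz} deforms a cone angle by the continuity method, Broder and Lafuente \cite{bl} do so using degree theory, and Chu and Stern \cite{cs} solve a min-max problem and develop a regularity theory for its solution.

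This note proves Theorem \ref{target} without any of these four existence theorems. The proof also gives infinitely many spin examples in each dimension, where \cite{ll} gave one:

\begin{main}\label{both}
Let $m\geq 2$. There are infinitely many pairwise non-homotopy-equivalent closed simply-connected smooth spin $4m$-manifolds, each of which carries an Einstein metric with $\lambda=1$ and an Einstein metric with $\lambda=-1$.
\end{main}

The simplification comes from needing $\ell(S^2\times S^2)$ only for {\em large} $\ell$. With torus symmetry, the Einstein equation becomes a fixed point problem for one bounded function on a disc. We impose a rotational symmetry of order $2\ell+2$, so that as $\ell\to\infty$ the only nonlinear estimate required reduces to an elementary inequality for radial functions. No cone angle is varied, no curvature estimate is needed, and the linearized Einstein operator never appears. This argument occupies \S\ref{plus}. In \S\ref{minus} we construct the matching complex surfaces.

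Much of the setting is borrowed. Diagonal toric metrics with dihedral symmetry are used in \cite{oz,bl,cs}, and the recovery of the trace-free Einstein equation from the boundary conditions appears in \cite{oz}. Our boundary model is the periodic Ricci-flat metric of Myers \cite{my} and Korotkin--Nicolai \cite{kn}; see also \cite{krwy}. Ozuch shows that his metrics degenerate to this model and to a radial solution as $\ell\to\infty$, and Chu and Stern name the model as a motivation. Covers branched along line arrangements are due to Hirzebruch \cite{hi}. Abelian covers with unbranched exceptional curves occur in \cite{ku}, simply-connected covers of the Fermat arrangement in \cite{ur}, and spin covers built with auxiliary general lines in \cite{ru}. What appears to be new here is the fixed point argument and the particular family of surfaces.

\section{Positive Einstein Metrics}\label{plus}

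We prove the following special case of the results of \cite{oz,ls,bl,cs}.

\begin{thm}\label{positive}
For all sufficiently large $\ell$, the connected sum $\ell(S^2\times S^2)$ admits an Einstein metric with $\lambda>0$.
\end{thm}

Put $k=\ell+1\geq 3$. Write points of the unit disc $\DD$ as $z=e^{iw}$ with $w=x+iy$, so that $x$ is the polar angle and $y=-\log|z|$. The {\em corners} $w\in\frac{\pi}{k}\ZZ$ divide $\partial\DD$ into $2k$ arcs, on which $\sigma=\sgn\sin kx$ alternates in sign. Call a function {\em even} if it is preserved by both $x\mapsto -x$ and $x\mapsto x+\pi/k$, and {\em odd} if both maps change its sign.

Form $M$ from $\overline{\DD}\times T^2$ by collapsing the $\theta_1$-circle over the closed arcs where $\sigma=-1$, and the $\theta_2$-circle over those where $\sigma=1$. Near the corner $w=0$, the formula $w=\frac12(a+ib)^2$ with $a,b\geq 0$ defines a chart $(ae^{i\theta_1},be^{i\theta_2})\in\mathbb{C}^2$. Rotating by $\pi/k$ and exchanging $\theta_1,\theta_2$ gives charts at the other corners. For $k=2$ this construction yields $S^2\times S^2$, and taking the connected sum with $S^2\times S^2$ at a corner raises $k$ by one. Thus $M=\ell(S^2\times S^2)$; cf.\ \cite{or}.

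We seek a metric given on $\DD\times T^2$ by
\begin{equation}\label{ansatz}
g=\rho^{-1/2}e^{\phi}|dz|^2+\rho\,(e^{u}d\theta_1^2+e^{-u}d\theta_2^2),
\end{equation}
where $\rho>0$, $u$ and $\phi$ are functions on $\DD$. Differential operators without subscripts are Euclidean.

\begin{lem}\label{reduce}
Suppose that $\rho,u,\phi$ are smooth and satisfy
\begin{equation}\label{system}
-\Delta\rho=\mu,\qquad \dv(\rho\nabla u)=0,\qquad -2\Delta\phi=\frac{\mu}{\rho}+|\nabla u|^2,
\end{equation}
where $\mu=2\lambda\rho^{1/2}e^{\phi}$. Then
$$Q=\rho_{zz}-\phi_z\rho_z+\tfrac12\rho u_z^2$$
is holomorphic. If $Q=0$, then $\operatorname{Ric}_g=\lambda g$.
\end{lem}

\begin{proof}
Write $g=h+\rho_1^2d\theta_1^2+\rho_2^2d\theta_2^2$, and let $\kappa$ be the Gauss curvature of $h$. By the warped product formulas, $\partial_{\theta_j}$ is a Ricci eigenvector with eigenvalue $-\rho^{-1}\dv_h(\rho\nabla_h\log\rho_j)$. The first two equations in \eqref{system} say that both eigenvalues equal $\lambda$. The rest of the Ricci tensor is
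$$\kappa h-\rho_1^{-1}\nabla_h^2\rho_1-\rho_2^{-1}\nabla_h^2\rho_2 .$$
Its trace is $2\lambda$ exactly when $4\kappa=|du|_h^2-|d\log\rho|_h^2$, which is the third equation. Its $dz^2$ component is $-Q/\rho$. Finally, the first two equations and the formula for $\mu$ give
$$8Q_{\bar z}=-\rho_z\left(\mu/\rho+|\nabla u|^2+2\Delta\phi\right),$$
which vanishes by the third.
\end{proof}

If $\mu$ is prescribed, the equations \eqref{system} can be solved one after another, and each is linear. However, $u$ and $\phi$ must be singular along $\partial\DD$. For example, the flat metric of $\mathbb{C}^2$ has the form \eqref{ansatz} in the coordinate $w=\frac12(a+ib)^2$, with $\rho=y=ab$ and with $u,\phi$ equal to
$$U_*=\log\frac ab=\sinh^{-1}\frac xy,\qquad P_*=\tfrac12\log y-\log 2|w| .$$
We will use the periodic version \cite{my,kn} of this solution.

\begin{lem}\label{model}
There are smooth functions $U,P$ on the half-plane $y>0$, respectively odd and even (for $k=1$), such that:
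\begin{enumerate}
\item[(i)] $\dv(y\nabla U)=0$, $\ P_x=yU_xU_y$, and $-2\Delta P=|\nabla U|^2$;
\item[(ii)] $U$, $P$ and their derivatives are $O(e^{-y})$ for $y\geq 1$;
\item[(iii)] for $|x|\leq 2$ and $y\leq 1$ we have $U=U_*+U_1$ and $P=P_*+P_1+c$, where $c$ is a constant, $U_1$ and $P_1$ are Lipschitz, and $P_1=-(\sgn x)U_1$ on $y=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Regard $y$ as the distance to the $x$-axis in $\RR^3$. Let $U$ be the Newtonian potential of an alternating charge on this axis:
$$U=\lim_{R\to\infty}\frac12\int_{-R}^{R}\frac{\sgn\sin t\;dt}{\sqrt{(x-t)^2+y^2}}
=\frac4\pi\sum_{j=1,3,5,\ldots}\frac{K_0(jy)\sin jx}{j},$$
where $K_0$ is the exponentially decaying Bessel function. Then $\dv(y\nabla U)=0$, and so
$$yU_xU_y\,dx+\tfrac12y\,(U_y^2-U_x^2)\,dy$$
is closed. Let $P$ be the primitive that tends to $0$ as $y\to\infty$. The symmetries and (ii) are immediate, and differentiation gives (i).

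The charge $\sgn t$ produces $U_*$ in place of $U$, and the corresponding $1$-form is $dP_*$. The two charges agree on $(-\pi,\pi)$, so $U_1=U-U_*$ is harmonic on the whole slab $|x|<\pi$ in $\RR^3$. It vanishes at $x=0$. Since $y\nabla U_*=(y,-x)/|w|$ is bounded, so is $\nabla(P-P_*)$. As $y\to0$ with $x\neq0$, we have $(P-P_*)_x\to-(\sgn x)\,\partial_xU_1$. Integration in $x$ now gives (iii).
\end{proof}

Set $u_0=U(kw)$ and $\phi_0=P(kw)$. By (ii), these are $C^2$ functions on $\DD$, and they tend to $0$ in $C^2_{\rm loc}(\DD)$ as $k\to\infty$. We measure the distance to $\partial\DD$ by
$$s=\tanh y=\frac{1-|z|^2}{1+|z|^2}.$$
Parts (ii) and (iii) give, with $C$ independent of $k$,
\begin{equation}\label{bounds}
|\nabla u_0|\leq C/s,\qquad s^{1/2}\,|e^{\phi_0}-1|\leq Ck^{-1/2}.
\end{equation}

Our unknown will be the function $\mu$. Put $I(\mu)=\frac1{2\pi}\int_{\DD}\mu\log\frac1{|z|}\,dA$, and let
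$$\mathcal{C}_k=\{\mu\in L^2(\DD)\ :\ \mu\text{ is even},\ \ 0\leq\mu\leq36,\ \ I(\mu)=1\}.$$
This set is convex and weakly compact, and it contains the constant $4$.

Write $A\lesssim B$ if for every $\varepsilon>0$ we have $|A|\leq C_\varepsilon s^{-\varepsilon}B$, with $C_\varepsilon$ independent of $k$ and of $\mu\in\mathcal{C}_k$. Call a function $\xi$ {\em tame} if $|\xi|+|\nabla\xi|\lesssim1$. Integrating the gradient shows that a tame function extends to the boundary, with a uniform $C^\gamma$ bound for each $\gamma<1$.

\begin{lem}\label{linear}
For $\mu\in\mathcal{C}_k$, let $\rho$ solve $-\Delta\rho=\mu$ with zero boundary values. Then $\rho/s$ is tame and has a uniform positive lower bound, so $f=\log(\rho/y)$ is tame on the collar $y\leq1$. Moreover, there are unique tame functions $v$ and $\eta$, respectively odd and even, such that $u=u_0+v$ and $\phi=\phi_0+\eta$ solve \eqref{system} weakly in $\DD$ and
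\begin{equation}\label{angle}
\eta=\tfrac32f-\sigma v\quad\text{on }\partial\DD .
\end{equation}
\end{lem}

Condition \eqref{angle} is what will exclude cone angles.

\begin{proof}
Since $\mu$ is bounded, $\rho$ is uniformly bounded in $C^{1,\gamma}(\overline{\DD})$ for each $\gamma<1$. Thus $\rho_x\lesssim y$ and $y\rho_y-\rho\lesssim y^2$ on the collar, and $\rho/s$ is tame. Also $\rho(0)=I(\mu)=1$, so $\rho\geq\frac12$ on a fixed small disc. Outside that disc the superharmonic function $\rho$ dominates a fixed positive multiple of $y$. This gives the lower bound.

The equation for $v$ is $\dv(\rho\nabla v)=-\dv(\rho\nabla u_0)$. Its right side is odd. It is also $\lesssim1$, since it equals $-\rho\nabla f\cdot\nabla u_0$ on the collar and is uniformly bounded elsewhere. Now view $\overline{\DD}$ as the orbit space of the round $3$-sphere, whose metric is $4(1+|z|^2)^{-2}|dz|^2+s^2d\theta^2$. The equation becomes the uniformly elliptic equation
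$$\dv_{S^3}\big((\rho/s)\nabla_{S^3}v\big)=F,\qquad\text{where}\quad F\lesssim s^{-1},\quad\int_{S^3}F=0 .$$
For small $\varepsilon$ and any test function $\zeta$, integration by parts in $s$ gives
$$\int_{S^3}s^{-1-\varepsilon}|\zeta|\leq C\int_{S^3}s^{-\varepsilon}\big(|\zeta|+|d\zeta|\big).$$
Hence $F$ is uniformly bounded in $W^{-1,p}(S^3)$ for each $p<\infty$. By the $L^p$ estimate for divergence-form equations with H\"older coefficients \cite[Ch.~7]{gm}, the unique solution $v$ of mean zero is uniformly bounded in each $W^{1,p}$, and therefore in each $C^\gamma$. Uniqueness makes it odd and independent of $\theta$. The interior gradient estimate, on discs of radius comparable to $s$, then shows that $v$ is tame. Conversely, any odd tame solution lifts to a weak solution on all of $S^3$, because the circle $s=0$ has codimension two. It therefore equals $v$.

The equation for $\eta$ is
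$$-2\Delta\eta=\mu/\rho+2\nabla u_0\cdot\nabla v+|\nabla v|^2\lesssim s^{-1}.$$
The Green potential of the right side is $\lesssim s$, by comparison with the barriers $(1-|z|^2)^{1-\varepsilon}$. The odd function $v$ vanishes wherever $\sigma$ jumps, so the boundary data \eqref{angle} are uniformly bounded in each $C^\gamma$, as is their harmonic extension. Thus the Dirichlet problem has a solution, which is tame by the same interior estimate. By the maximum principle it is unique, and hence even.
\end{proof}

We come to the only step that requires $k$ to be large.

\begin{prop}\label{fixed}
For all sufficiently large $k$, some $\mu\in\mathcal{C}_k$ satisfies $\mu=2\lambda\rho^{1/2}e^\phi$ for a constant $\lambda>0$.
\end{prop}

\begin{proof}
For $\mu\in\mathcal{C}_k$, the function $\rho^{1/2}e^\phi$ is even, positive, and bounded by \eqref{bounds}. Define
$$\Psi(\mu)=\frac{\rho^{1/2}e^\phi}{I(\rho^{1/2}e^\phi)} .$$
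By Lemma \ref{linear} and interior estimates, every sequence $\mu_j\in\mathcal{C}_{k_j}$ has a weakly convergent subsequence along which $\rho/s$, $v$ and $\eta$ converge uniformly and in $C^1_{\rm loc}$. For fixed $k$, uniqueness identifies the limits, so $\Psi$ is weakly continuous. A continuous self-map of a nonempty compact convex set in a locally convex space has a fixed point, by the Schauder--Tychonoff theorem. It therefore suffices to show that $\Psi(\mu)\leq36$ for all $\mu\in\mathcal{C}_k$ once $k$ is large.

Suppose instead that $\sup\Psi(\mu_j)>36$ with $k_j\to\infty$. Pass to limits $\mu,\rho,v,\eta$ as above. The symmetry under rotation by $\pi/k_j$ forces $\rho$ and $\eta$ to be radial and $v$ to vanish. Since $u_0\to0$ in $C^2_{\rm loc}$, we obtain
$$-\Delta\rho=\mu,\qquad-2\Delta\eta=\mu/\rho,\qquad0\leq\mu\leq36,\qquad\rho(0)=1 .$$
By \eqref{bounds}, $\Psi(\mu_j)$ converges uniformly to the multiple $\nu$ of $\rho^{1/2}e^\eta$ with $I(\nu)=1$.

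The functions $\rho$ and $\eta$ are radial and superharmonic, so $\nu$ is largest at the origin. On the other hand,
$$\Delta\log(\nu/\rho)=\tfrac12|\nabla\log\rho|^2\geq0,\qquad\Delta(\rho+9|z|^2)\geq0,$$
so these two radial functions are smallest at the origin. Hence $\nu\geq\nu(0)\rho\geq\nu(0)(1-9|z|^2)$. Integrating over $|z|\leq\frac13$ gives
$$1=I(\nu)\geq\nu(0)\log3\int_0^{1/3}(1-9t^2)\,t\,dt=\frac{\log3}{36}\,\nu(0).$$
As $\log3>1$, it follows that $\max\nu<36$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
Fix $k$ and $\mu$ as in Proposition \ref{fixed}. Elliptic bootstrapping in \eqref{system} makes $\rho,u,\phi$ smooth in $\DD$. We use \eqref{angle} twice, first to prove that $Q=0$ and then to extend $g$ to $M$.

\smallskip\noindent{\em Vanishing of $Q$.} In the coordinates $x,y$,
$$-4\operatorname{Im}(z^2Q)=-2\rho_{xy}+\phi_x\rho_y+(\phi_y-2)\rho_x-\rho u_xu_y .$$
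Let $r$ be the distance from $w$ to the nearest corner. For $y\leq1/k$, Lemma \ref{model}(iii) gives
$$y\,(u_{0x},u_{0y})=(0,-\sigma)+O(y/r),\qquad y\,(\phi_{0x},\phi_{0y})=(0,\tfrac12)+O(y/r).$$
Substitute $\rho=ye^f$, $u=u_0+v$ and $\phi=\phi_0+\eta$, and cancel $\phi_{0x}$ against $yu_{0x}u_{0y}$ using Lemma \ref{model}(i). With $\xi=\eta-\frac32f+\sigma v$, the result is
\begin{align*}
-4\operatorname{Im}(z^2Q)&=-2\rho_{xy}+e^f\big(\eta_x+\tfrac12f_x+\sigma v_x\big)+\mathcal{E}\\
&=\partial_x\big[e^f(\xi-2yf_y)\big]-e^ff_x\,\xi+\mathcal{E},
\end{align*}
where $\mathcal{E}\lesssim y/r$. The jumps of $\sigma$ contribute nothing, because $v$ vanishes there.

The function $\xi$ is tame and vanishes on $\partial\DD$ by \eqref{angle}, so $\xi\lesssim y$. As $y\to0$, the expression in square brackets and the last two terms therefore all tend to $0$ in $L^1(dx)$. So every Fourier coefficient of $\operatorname{Im}(z^2Q)$ on the circle $|z|=e^{-y}$ tends to $0$. Since $Q$ is holomorphic in $\DD$, all its Taylor coefficients vanish. By Lemma \ref{reduce}, $g$ is Einstein on $\DD\times T^2$.

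\smallskip\noindent{\em Extension to $M$.} Add the constant $\frac12\log k-c$ to $\phi$. This preserves the equations, with $\lambda$ multiplied by a positive number. By symmetry, it suffices to work where $|x|<2/k$ and $y<1/k$. In the chart $w=\frac12(a+ib)^2$, Lemma \ref{model}(iii) gives
$$g=e^{\alpha_0}g_{\mathbb{C}^2}+(e^{\alpha_1}-e^{\alpha_0})\,a^2d\theta_1^2+(e^{\alpha_2}-e^{\alpha_0})\,b^2d\theta_2^2,$$
with the tame exponents
$$\alpha_0=\eta+P_1(kw)-\tfrac12f-2y,\qquad\alpha_1,\alpha_2=f\pm\big(v+U_1(kw)\big).$$
On $y=0$, condition \eqref{angle} gives $\alpha_0=f-\sigma(v+U_1(kw))$. Thus $\alpha_0=\alpha_1$ where $a=0$, and $\alpha_0=\alpha_2$ where $b=0$. The last two coefficients of $g$ are therefore $O(a^{1-\varepsilon})$ and $O(b^{1-\varepsilon})$. The tensors $a^2d\theta_1^2$ and $b^2d\theta_2^2$ have bounded Cartesian components, with gradients $O(1/a)$ and $O(1/b)$. Consequently $g$ extends to a continuous positive-definite metric whose first derivatives are $O((ab)^{-\varepsilon})$ for every $\varepsilon>0$. In particular, $g\in W^{1,p}(M)$ for every $p<\infty$.

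Smoothness now follows by the argument of DeTurck and Kazdan \cite{dk}. A $W^{1,p}$ metric with $p>4$ has harmonic coordinates of class $W^{2,p}$, in which it is still $W^{1,p}$; see \cite[Ch.~3]{ta}. Away from the $2$-spheres over $\partial\DD$, the Einstein equation in these coordinates reads
$$\Delta_gg_{ij}=-2\lambda g_{ij}+(\text{terms quadratic in }\partial g).$$
The spheres have codimension two, so they can be cut out by functions whose gradients tend to $0$ in $L^{3/2}$. The equation therefore holds weakly across them. Its right side lies in every $L^p$, and bootstrapping makes $g_{ij}$ smooth. The harmonic charts thus form a smooth atlas in which $g$ is a smooth Einstein metric. This atlas is $C^1$-compatible with the original one, so the diffeomorphism type of $M$ is unchanged.
\end{proof}

\section{K\"ahler-Einstein Surfaces of Signature Zero}\label{minus}

We next need complex surfaces with the intersection form of $\ell(S^2\times S^2)$ for arbitrarily large $\ell$. The surfaces of Moishezon, Robb and Teicher \cite{mrt} used in \cite{ll} supply only one value of $\ell$.

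\begin{prop}\label{surfaces}
There are simply-connected spin compact complex surfaces $X$ with ample canonical bundle, signature $\tau(X)=0$, and arbitrarily large Euler characteristic.
\end{prop}

\begin{proof}
Choose $N\equiv4\bmod40$ with $N>4$, and set
\begin{equation}\label{count}
n=\tfrac15(4N^2-18N-47).
\end{equation}
This is an odd integer greater than $4$. For $\{i,j,l\}=\{1,2,3\}$, the curve $A_i=\{z_j^N=z_l^N\}\subset\CP_2$ consists of $N$ lines through a coordinate point $p_i$. Together these form the Fermat arrangement. Its other singularities are $N^2$ triple points, $N$ on each line. Add further lines $B_1,B_2,B_3,L_1,\ldots,L_n$ in general position.

Let $Y$ be the blow-up of $\CP_2$ at the triple points, at the points $p_i$, and at the $N$ points of each $A_i\cap B_i$. Call the corresponding exceptional divisors $E$, $V_i$ and $W_i$, and put $V=\sum V_i$ and $W=\sum W_i$. Keeping the same names for proper transforms, consider the normal crossing divisor
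$$D=E+\sum_i(A_i+B_i)+\sum_jL_j .$$
Note that $D$ omits $V$ and $W$. The surface $X$ will be a cover of $Y$ branched along $D$.

\smallskip\noindent{\em The cover.} We claim that $\Pi=\pi_1(Y\setminus D)$ is abelian. By Zariski's theorem \cite[Ch.~4]{di}, the fundamental group of the complement of a plane curve is generated by loops in any generic line. In particular, $\Pi$ is generated by meridians of our lines. Each $B_i$ or $L_j$ is transverse to the rest of the arrangement, so the complement of the arrangement in a suitable tubular neighborhood of it is an oriented bundle of punctured discs. The meridian is central in the fundamental group of this bundle. As the neighborhood contains a generic line, the meridians of $B_i$ and $L_j$ are central in $\Pi$.

Where a line of $A_i$ meets $B_i$, the product of the two local meridians is a meridian of a component of $W_i$, and so is trivial in $\Pi$. The meridians of $A_i$ are therefore central too, which proves the claim. They all have one class $\alpha_i$, and the meridian of $B_i$ is $-\alpha_i$. Let $\beta_j$ be the meridian of $L_j$.

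The first homology of the complement of a line arrangement is generated by the meridians, subject only to their sum being zero. The divisors $W_i$ impose the relations just found, and $V_i$ imposes $N\alpha_i=0$. Since $4\mid N$, the group $G=\Pi/4\Pi$ is the $\ZZ/4$-module generated by the $\alpha_i$ and $\beta_j$ with the single relation
$$\beta_1+\cdots+\beta_n=\alpha_1+\alpha_2+\alpha_3 .$$
Hence $G\cong(\ZZ/4)^{n+2}$, and omitting any one $\beta_j$ leaves a basis. At a crossing of $D$, the two meridians are, up to sign, different members of the list
$$\alpha_1,\quad\alpha_2,\quad\alpha_3,\quad\alpha_1+\alpha_2+\alpha_3,\quad\beta_1,\ \ldots,\ \beta_n,$$
so they generate a copy of $(\ZZ/4)^2$. The $G$-cover of $Y\setminus D$ therefore extends to a finite map $\pi:X\to Y$ with $X$ smooth. It is modeled on $(t_1,t_2)\mapsto(t_1^4,t_2)$ over smooth points of $D$, and on $(t_1,t_2)\mapsto(t_1^4,t_2^4)$ over crossings.

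The group $\pi_1(X)$ is a quotient of $\pi_1(X\setminus\pi^{-1}D)=4\Pi$. This is generated by fourfold meridians, whose lifts bound discs in $X$. Thus $X$ is simply connected.

\smallskip\noindent{\em The canonical class.} Let $H$ be the class of a line. Then $K_Y=-3H+E+V+W$, while $A_i=NH-E-NV_i-W_i$ and $B_i=H-W_i$. The Hurwitz formula gives $4K_X=\pi^*\Lambda$, where
\begin{equation}\label{canon}
\Lambda=4K_Y+3D=(9N+3n-3)H-2E-(3N-4)V-2W .
\end{equation}
On the components of $E$, $V$, $W$, $A_i$ and $B_i$, the degrees of $\Lambda$ are respectively
$$2,\qquad3N-4,\qquad2,\qquad4N+3n-1,\qquad7N+3n-3 .$$
Moreover, $\Lambda=(3n-12)H+7E+4V+4W+3\sum(A_i+B_i)$. So $\Lambda$ is positive on every other curve as well, and $\Lambda^2>0$. By the Nakai--Moishezon criterion $\Lambda$ is ample, and hence so is $K_X$.

The classes $H$, $E$ and $W_i=H-B_i$ are integer combinations of components of $D$, so their pull-backs are divisible by $4$. Their coefficients in \eqref{canon} are even, and $8\mid3N-4$. Thus $4K_X$ is divisible by $8$ in the torsion-free group $H^2(X,\ZZ)$. It follows that $K_X$ is even and $X$ is spin.

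\smallskip\noindent{\em The signature.} Let $C$ range over the components of $D$. By the signature theorem and the residue sequence, $2\operatorname{ch}_2\Omega^1_Y(\log D)=3\tau(Y)-\sum C^2$. This bundle pulls back to $\Omega^1_X(\log\pi^{-1}D)$, and the reduced preimage of $C$ is a smooth curve of self-intersection $|G|\,C^2/16$. Applying the same formula on $X$ therefore gives
$$\frac{16\,\tau(X)}{|G|}=16\,\tau(Y)-5\sum C^2 .$$
Here $\tau(Y)=-N^2-3N-2$. The components of $E$, $A_i$, $B_i$ and $L_j$ contribute
$$\sum C^2=-N^2-3N(N+1)+3(1-N)+n .$$
Hence $16\,\tau(X)/|G|=4N^2-18N-47-5n$, which vanishes by \eqref{count}. Finally,
$$2\chi(X)=2\chi(X)+3\tau(X)=K_X^2=\frac{|G|\,\Lambda^2}{16}\geq4^n,$$
and this tends to infinity with $N$.
\end{proof}

\section{Proofs of the Main Results}

It remains to apply the product argument of Catanese and LeBrun \cite{cat}.

\begin{proof}[Proof of Theorems \ref{both} and \ref{target}]
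Let $X$ be a surface from Proposition \ref{surfaces}. Its intersection form is even, unimodular and of signature zero, so it is a sum of $\ell=\frac12\chi(X)-1$ hyperbolic planes \cite{mh}. This is also the form of $M=\ell(S^2\times S^2)$. By Wall's theorem \cite{wa}, closed simply-connected smooth $4$-manifolds with isomorphic intersection forms are $h$-cobordant. Let $Z$ be an $h$-cobordism from $X$ to $M$.

For $0\leq j<m$, the product $M^j\times Z\times X^{m-j-1}$ is a simply-connected $h$-cobordism from $M^j\times X^{m-j}$ to $M^{j+1}\times X^{m-j-1}$. By Smale's theorem \cite{sm}, a simply-connected $h$-cobordism of dimension at least $6$ is a product. For $m\geq2$, the manifolds $X^m$ and $M^m$ are therefore diffeomorphic.

Since $K_X$ is ample, the Aubin--Yau theorem \cite{au,ya} gives $X$ a K\"ahler-Einstein metric with $\lambda=-1$. When $\chi(X)$ is large enough, Theorem \ref{positive} and a rescaling give $M$ an Einstein metric with $\lambda=1$. The two product metrics on the simply-connected spin manifold $X^m\cong M^m$ are then Einstein, with constants $-1$ and $1$. As $\chi(X^m)=\chi(X)^m$ is unbounded, infinitely many homotopy types occur.
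\end{proof}

Non-spin examples can be obtained by replacing one pair of factors $(X,M)$ with the $h$-cobordant pair of non-spin K\"ahler-Einstein surfaces from \cite{cat}. We also note the limits of \S\ref{plus}. It gives no explicit threshold for $\ell$, and it treats only diagonal metrics. For small $\ell$ one still needs the methods of \cite{oz,ls,bl,cs}, and the particular non-spin manifolds of \cite{ll} still require \cite{ls}.

\end{document}
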